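\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,mathtools,enumitem,geometry}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\mathrm d}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\sk}{\mathsf k}
\newcommand{\sh}{\mathsf h}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
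\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Mean-field BSDE\MakeLowercase{s} with singular interaction]{Well-posedness and propagation of chaos\\ for mean-field BSDE\MakeLowercase{s} with singular interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of $N$ backward stochastic differential equations (BSDEs) in $\R^d$ that interact through a kernel which is merely measurable in the values of the particles, and which may be unbounded when two values meet. We show that a non-degenerate terminal condition regularizes such systems. For kernels with a subcritical singularity, such as $|y-y'|^{-\alpha}$ with $\alpha<\min\{1,d/2\}$, the mean-field system and the McKean--Vlasov BSDE have unique Markovian solutions on a horizon that does not depend on $N$. Backward propagation of chaos then holds at the optimal rate $N^{-1/2}$, for both components of the solution. For arbitrary bounded Borel kernels, the same rate holds on every horizon on which the McKean--Vlasov solution is non-degenerate. We verify this condition on all horizons for threshold interactions and for a class of rank-based interactions. The proofs rest on an \textit{a priori} estimate that is independent of any modulus of continuity of the kernel. It is obtained by integrating by parts in the noise of the two interacting particles and then reversing time.
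\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Propagation of chaos is the principle, going back to Kac \cite{Kac}, that the particles of a large, weakly interacting system behave like independent copies of one nonlinear process. For forward equations with Lipschitz coefficients it follows from a coupling argument; see Sznitman \cite{Szn}. Much of the later effort has gone into removing the Lipschitz assumption, which the interactions of interest seldom satisfy. Bounded measurable kernels were treated by Jabin and Wang \cite{JW1} and Lacker \cite{Lac}. Singular kernels were treated by, among others, Jabin and Wang \cite{JW2}, Serfaty \cite{Ser}, Toma\v{s}evi\'c \cite{Tom}, and Hao, R\"ockner and Zhang \cite{HRZ}.

This work takes the corresponding step for backward equations. Let $W^1,W^2,\dots$ be independent Brownian motions in $\R^d$, and let $X^i=X_0^i+W^i$. We consider the mean-field system
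\begin{equation}\label{MF}\tag{MF}
\begin{multlined}[0.85\textwidth]
Y^{i,N}_t=\xi^{i,N}+\int_t^T\frac1{N-1}\sum_{j\ne i}K\big(s,Y^{i,N}_s,Y^{j,N}_s,Z^{ii,N}_s,Z^{jj,N}_s\big)\,\ud s\\
-\sum_{j=1}^N\int_t^TZ^{ij,N}_s\,\ud W^j_s,\qquad i=1,\dots,N,
\end{multlined}
\end{equation}
and its expected limit, the McKean--Vlasov BSDE
\begin{equation}\label{MV}\tag{MV}
Y^i_t=g(X^i_T)+\int_t^T\!\!\int K(s,Y^i_s,y',Z^i_s,z')\,\mathcal L(Y^i_s,Z^i_s)(\ud y',\ud z')\,\ud s-\int_t^TZ^i_s\,\ud W^i_s .
\end{equation}
One may read $Y^{i,N}$ as the value of a firm, or as the continuation utility of an agent. Discontinuous kernels then arise at once. The kernel $-\mathbf 1_{\{y'<0\}}$ charges each firm for the fraction of firms in distress, and $\sgn(y-y')$ rewards each agent for its rank.

Mean-field BSDEs were introduced by Buckdahn, Djehiche, Li and Peng \cite{BDLP} and Buckdahn, Li and Peng \cite{BLP}. Lauri\`ere and Tangpi \cite{LT} proved backward propagation of chaos for Lipschitz generators. Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST} extended it to general martingale drivers and asymmetric systems, by combining a coupling with \textit{a priori} estimates. Their paper is our starting point. More recently, Gao, Hu and Wen \cite{GHW} obtained sharp Wasserstein and weak rates in a smooth Markovian setting, and Horst, Schmidek and Zhang \cite{HSZ} studied quadratic systems with weak interaction. We know of no result on backward propagation of chaos for a generator that is discontinuous in the values of the particles.

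There are two obstacles. First, the forward proofs that use Girsanov's theorem or relative entropy need the interaction to act on the drift alone. In a backward system it also changes $Z$, hence the quadratic variation of the paths, and this rules out a change of measure. Second, noise regularizes a forward equation because the volatility is prescribed and non-degenerate \cite{Zvo,Ver,KR}. In a backward equation the volatility is an unknown, and it may vanish. Indeed, \eqref{MV} with a bounded kernel can have no solution or several; see Example \ref{ex:degenerate}. For single BSDEs, Fan, Hu and Tang \cite{FHT} study uniqueness for scalar generators of Peano type. Luo, Menoukeu-Pamen and Tangpi \cite{LMT} allow coefficients that are measurable in the forward variable, and Hamad\`ene and Mu \cite{HM} allow a discontinuity in $z$.

We show that non-degeneracy of the terminal function $g$ is enough to overcome both obstacles. Our main estimate is
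\begin{equation}\label{eq:intro}
\E\bigg[\sup_{t\le T}|Y^{i,N}_t-Y^i_t|^2+\int_0^T\Big(|Z^{ii,N}_t-Z^i_t|^2+\sum_{j\neq i}|Z^{ij,N}_t|^2\Big)\ud t\bigg]\le\frac CN ,
\end{equation}
for $\xi^{i,N}=g(X^i_T)$. This order is optimal even for smooth kernels. We assume no continuity of $K$ in $(y,y')$, and we prove \eqref{eq:intro} in two regimes.

\begin{itemize}[leftmargin=*]
\item \emph{Singular kernels.} Let $|K|\le\sk(y-y')$ with $\sk$ in a subcritical Morrey class, for instance $\sk\in\mathbb L^q+\mathbb L^\infty$ with $q>d$ and $q\ge2$. Let $g$ be Lipschitz and strongly monotone. Then \eqref{MF} and \eqref{MV} have unique Markovian solutions, and \eqref{eq:intro} holds, on a horizon independent of $N$ (Theorems \ref{thm:wp-sing} and \ref{thm:pc-sing}).
\item \emph{Bounded kernels.} Let $K$ be bounded. Then \eqref{eq:intro} holds on every horizon on which \eqref{MV} has a non-degenerate solution (Theorem \ref{thm:pc-bdd}). No non-degeneracy is asked of the particles. For the two kernels mentioned above, this covers all horizons (Theorem \ref{thm:wp-bdd}).
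\end{itemize}

The method is as follows. Each term of the interaction involves only two particles. Where the map from their two noises to their two values is invertible, the difference of two such terms is a divergence in these $2d$ variables, up to a remainder, and no derivative of $K$ in $(y,y')$ appears. Time reversal turns the divergence into stochastic integrals. The remainder contains second derivatives of the solution of \eqref{MF}, which we bound in $\bmo$ independently of $N$. Where the map degenerates, the error in $Z$ is itself of order one, and it pays for the trivial bound on $K$.

The time reversal formula is due to Lyons and Zheng \cite{LZ} and F\"ollmer, Protter and Shiryaev \cite{FPS}. Shaposhnikov \cite{Sha} used it to prove Davie's estimate \cite{Dav} for forward equations with measurable drift, and Proposition \ref{prop:key} is a relative of that estimate. The $\bmo$ inequalities are classical; see Delbaen and Tang \cite{DT}. Our compactness argument for Markovian solutions is in the spirit of Hamad\`ene, Lepeltier and Peng \cite{HLP}.

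Our results do not contain those of \cite{PST}. The noise is Brownian, the interaction is pairwise, and the terminal values are functions of the terminal states. Uniqueness and convergence are proved for Markovian solutions; Remark \ref{rem:adapted} removes this restriction for a subclass of kernels. On long horizons we construct solutions of \eqref{MF} only in a relaxed sense. Kernels of the critical order $|y-y'|^{-1}$ are not covered.

The paper is organized as follows. Section \ref{sec:prelim} collects estimates for the heat semigroup and for Brownian integrals. Section \ref{sec:apriori} proves the \textit{a priori} estimates. Section \ref{sec:wp} treats well-posedness, and Section \ref{sec:pc} propagation of chaos and its sharpness. The appendix contains an approximation lemma.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of matrices and tensors. The spatial Jacobian is $D$. For a function of $\bx=(x^1,\dots,x^N)\in(\R^d)^N$, the Jacobian in $x^i$ is $D_i$. In every dimension, $P_\tau$ is the heat semigroup, $P_\tau\phi(x)=\E[\phi(x+W_\tau)]$. We set $\mathscr N:=\{1,\dots,N\}$, with $N\ge2$. The constant $C$ may change from line to line.

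\section{Preliminaries}\label{sec:prelim}

In this section and the next, $W$ is a Brownian motion in $\R^n$, $X_0\in\mathbb L^2$ is independent of $W$, and $X=X_0+W$. The filtration $(\mathcal F_t)$ is the usual augmentation of that of $X$. Later $n=Nd$, so we keep track of the dependence on $n$. We fix $T>0$ and
\[
\gamma\in[0,1),\qquad \beta:=\frac{1-\gamma}4 .
\]
A function $\phi$ on $[0,T]\times\R^n$ is identified with the process $\phi(t,X_t)$. For $t>0$ the law of $X_t$ is equivalent to Lebesgue measure, so under a time integral it suffices to know $\phi$ almost everywhere.

\subsection{Norms and spaces}
Let $I=[t_0,t_1]\subseteq[0,T]$ and $h:=t_1-t_0$. For adapted processes we set
\begin{align*}
\|V\|^2_{\mathcal S_I}&:=\E\Big[\sup_{t\in I}|V_t|^2\Big],&
\|a\|^2_{\bmo_I}&:=\sup_{t\in I}\Big\|\E\Big[\int_t^{t_1}|a_s|^2\ud s\,\Big|\,\mathcal F_t\Big]\Big\|_{\mathbb L^\infty},\\
\|G\|^2_{\mathbb H_I}&:=\E\Big[\int_I|G_s|^2\ud s\Big],&
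[e]_I&:=\Big\|\sup_{t\in I}\Big|\int_{t_0}^te_s\,\ud s\Big|\,\Big\|_{\mathbb L^2}.
\end{align*}
For a function $v$ we write $\|v\|_I:=\|v\|_{\mathcal S_I}+\|Dv\|_{\mathbb H_I}$. The seminorm $[\,\cdot\,]_I$ detects cancellations in time, and it is the one in which the interaction will be Lipschitz.

\begin{lemma}\label{lem:bmo}
Let $a,G$ be progressively measurable, and let $V$ be continuous and adapted. Then
\[
\big\||a||V|\big\|_{\mathbb H_I}\le\|a\|_{\bmo_I}\|V\|_{\mathcal S_I},
\qquad
\Big\|\int_I|a_s||G_s|\,\ud s\Big\|_{\mathbb L^2}\le2\|a\|_{\bmo_I}\|G\|_{\mathbb H_I}.
\]
\end{lemma}

\begin{proof}
Put $A_t:=\int_t^{t_1}|a_s|^2\ud s$ and $V_t^*:=\sup_{s\in[t_0,t]}|V_s|^2$. Then
\[
\int_I|a_s|^2V^*_s\,\ud s=A_{t_0}V^*_{t_0}+\int_IA_t\,\ud V^*_t .
\]
Under the expectation, $A$ may be replaced by its optional projection, which is bounded by $\|a\|^2_{\bmo_I}$. This gives the first inequality. For the second, let $\zeta\ge0$ be a bounded random variable and $M_t:=\E[\zeta|\mathcal F_t]$. By the first inequality and Doob's inequality,
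\[
\E\Big[\zeta\int_I|a_s||G_s|\ud s\Big]=\E\Big[\int_IM_s|a_s||G_s|\ud s\Big]\le2\|\zeta\|_{\mathbb L^2}\|a\|_{\bmo_I}\|G\|_{\mathbb H_I}.\qedhere
\]
\end{proof}

\subsection{Regular maps}
For a Borel function $F$ on $[0,T]\times\R^n$, with $F_s:=F(s,\cdot)$, define
\[
\|F\|_\gamma^2:=\operatorname*{ess\,sup}_{s\in[0,T]}\ \sup_{x\in\R^n,\ 0<\tau\le T}\tau^\gamma P_\tau|F_s|^2(x).
\]

\begin{definition}
A map $u:[0,T]\times\R^n\to\R^m$ is \emph{$L$-regular}, with terminal function $g$ and source $F$, if $g$ is Lipschitz with $|Dg|\le L$, if $\|F\|_\gamma\le L$, and if
\begin{equation}\label{eq:mild}
u(t,\cdot)=P_{T-t}g+w(t,\cdot),\qquad w(t,\cdot):=\int_t^TP_{s-t}F_s\,\ud s .
\end{equation}
It is \emph{regular} if it is $L$-regular for some $L$.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $u$ be $L$-regular.
\begin{enumerate}
\item We have
\[
|Dw(t,x)|\le\int_t^T\Big(\frac{P_{s-t}|F_s|^2(x)}{s-t}\Big)^{1/2}\ud s\le\frac{2L}{1-\gamma}(T-t)^{(1-\gamma)/2}.
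\]
\item The functions $w$ and $Dw$ are bounded and uniformly continuous, with bounds and moduli that depend only on $n,L,\gamma,T$.
\item Almost surely, $u(t,X_t)=g(X_T)+\int_t^TF(s,X_s)\,\ud s-\int_t^TDu(s,X_s)\,\ud W_s$ for all $t$.
\item The distribution $D^2u$ belongs to $\mathbb L^2_{\rm loc}((0,T]\times\R^n)$, and $\|D^2u\|_{\bmo_{[0,T]}}\le C$. The constant depends on $L,\gamma,T$, but not on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_lP_\tau\phi(x)=\tau^{-1}\E[\phi(x+W_\tau)W^l_\tau]$, and the variables $W_\tau^l/\sqrt\tau$ are orthonormal. Bessel's inequality gives $|DP_\tau\phi|^2\le\tau^{-1}P_\tau|\phi|^2$, whence (i).

Differentiating the heat kernel and applying the Cauchy--Schwarz inequality gives $|\partial_\tau^aD^bP_\tau F_s|\le C_{n,a,b}\,L\,\tau^{-a-(b+\gamma)/2}$. Split the integral in \eqref{eq:mild} at $s=t+\epsilon$. The first part is uniformly small together with its gradient, and the second is controlled by these bounds. This proves (ii).

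For $0<\epsilon\le T$, the map $u_\epsilon:=P_\epsilon u$ is $L$-regular with source $F_\epsilon:=P_\epsilon F$, by Jensen's inequality. It is smooth in space with bounded derivatives, so It\^o's formula gives (iii) for $u_\epsilon$. For almost every $s$, the variables $F_\epsilon(s,X_s)$ converge to $F(s,X_s)$ in probability and are bounded by $Ls^{-\gamma/2}$ in $\mathbb L^2$. Hence (iii) passes to the limit.

For (iv), start $X$ from $x$ at time $t$. It\^o's formula for $|Du_\epsilon|^2$ gives
\[
\int_t^T\E|D^2u_\epsilon|^2\,\ud s\le L^2+2\int_t^T\E[Du_\epsilon:DF_\epsilon]\,\ud s .
\]
Put $\tau=s-t$. For a vector field $b$, let $\delta b:=b\cdot(X_s-x)/\tau-\dv b$. Gaussian integration by parts yields $\E[b\cdot\nabla\phi]=\E[\phi\,\delta b]$ and
\[
\E|\delta b|^2=\tau^{-1}\E|b|^2+\E[\operatorname{Tr}(Db\,Db)]\le\tau^{-1}\E|b|^2+\E|Db|^2 .
\]
Apply this to the rows of $Du_\epsilon$, which is bounded by (i). We obtain
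\[
\big|\E[Du_\epsilon:DF_\epsilon]\big|\le L\tau^{-\gamma/2}\big(C\tau^{-1/2}+(\E|D^2u_\epsilon|^2)^{1/2}\big).
\]
Since $\gamma<1$, Young's inequality gives $\int_t^T\E|D^2u_\epsilon|^2\ud s\le C$. The bound passes to $u$ by weak lower semicontinuity. It is uniform in $(t,x)$, so the Markov property gives (iv).
\end{proof}

\subsection{Time reversal}
Fix $m\le n$ of the coordinates of $\R^n$. From now on, $\partial$ and $\dv$ denote the Jacobian and the divergence in these coordinates only, and $W'$ denotes the corresponding part of $W$.

\begin{lemma}\label{lem:rev}
Let $t_0>0$. Let $e,c$ be real-valued and $B$ be $\R^m$-valued functions on $I\times\R^n$, with $\E\int_I(|e|+|c|+|B|^2)\,\ud s<\infty$. If $e=\dv B+c$ in the sense of distributions, then
\[
[e]_I\le6\|B\|_{\mathbb H_I}+\Big\|\int_I\Big(|c|+\frac{|B||W'_s|}s\Big)\ud s\Big\|_{\mathbb L^2}.
\]
\end{lemma}

\begin{proof}
We condition on $X_0$, so we may take it deterministic. First let $B$ be smooth with compact support. The integral $\int\dv B\,\ud s$ is the quadratic covariation of $B(\cdot,X)$ and $W'$. It therefore equals the backward It\^o integral of $B$ minus the forward one.

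The reversed process $\widehat W_r:=W_{t_1-r}$ satisfies $\ud\widehat W_r=\ud\widehat b_r-\widehat W_r\,\ud r/(t_1-r)$, where $\widehat b$ is a Brownian motion in the reversed filtration. Define
\[
M_t:=\int_{t_0}^tB(s,X_s)\cdot\ud W'_s,\qquad\widehat M_r:=\int_0^rB(t_1-q,X_{t_1-q})\cdot\ud\widehat b'_q .
\]
We obtain the formula of \cite{LZ,FPS}:
\begin{equation}\label{eq:LZ}
\int_{t_0}^te\,\ud s=-M_t-\big(\widehat M_{h}-\widehat M_{t_1-t}\big)+\int_{t_0}^t\Big(c+\frac{B\cdot W'_s}s\Big)\ud s,\qquad t\in I .
\end{equation}
Each term is continuous in probability, uniformly in $t$, when $e$ and $c$ converge in $\mathbb L^1(\ud s\otimes\mathbb P)$ and $B$ converges in $\mathbb L^2(\ud s\otimes\mathbb P)$. Multiplying by a spatial cutoff and then mollifying, we extend \eqref{eq:LZ} to the general case. Doob's inequality bounds the first two terms on its right by $2\|B\|_{\mathbb H_I}$ and $4\|B\|_{\mathbb H_I}$.
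\end{proof}

\section{A priori estimates}\label{sec:apriori}

The next proposition replaces the Lipschitz condition on the generator.

\begin{proposition}\label{prop:key}
Let $U,\overline U:[0,T]\times\R^n\to\R^m$ be $L$-regular. Put $V:=U-\overline U$ and $U_\theta:=\overline U+\theta V$ for $\theta\in[0,1]$. Suppose that, for some $\lambda>0$,
\[
|\partial\overline U(t,x)\,q|\ge\lambda|q|\qquad\text{for all }t<T,\ x\in\R^n,\ q\in\R^m .
\]
Let $k:[0,T]\times\R^m\times\R^{m\times m}\to\R$ be Borel and $L$-Lipschitz in its last argument, with $|k(t,y,A)|\le\sh(y)$ for a finite Borel function $\sh$. Let $H$ be a Borel function equal to $k(\cdot,U,\partial U)$ almost everywhere on $\{\det\partial U\ne0\}$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\sh\le L$ and $|H|\le L$;
\item $|\partial V|\le\lambda/4$, and $\|\sh(U_\theta)\|_\gamma\le L$ for all $\theta\in[0,1]$.
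\end{enumerate}
Then, for every interval $I\subseteq[0,T]$ of length $h\le1$,
\begin{equation}\label{eq:key}
\big[H-k(\cdot,\overline U,\partial\overline U)\big]_I\le Ch^\beta\|V\|_I ,
\end{equation}
where $C$ depends only on $m,L,\lambda,\gamma,T$.
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume that $t_0>0$.

\emph{Step 1: removing the degenerate region.} Fix a smooth function $\chi_0:\R^{m\times m}\to[0,1]$ that equals $1$ on $\{|A|\le\lambda/4\}$ and $0$ on $\{|A|\ge\lambda/2\}$. Put $\chi:=\chi_0(\partial V)$. On the open set $O:=\{t<T,\ |\partial V|<\lambda/2\}$, every $\partial U_\theta$ is invertible, with inverse of operator norm at most $2/\lambda$. Therefore, almost everywhere,
\begin{multline*}
H-k(\cdot,\overline U,\partial\overline U)=e+\chi\big(k(\cdot,U,\partial U)-k(\cdot,U,\partial\overline U)\big)\\
+(1-\chi)\big(H-k(\cdot,\overline U,\partial\overline U)\big),
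\end{multline*}
where
\[
e:=\chi\big(k(\cdot,U,\partial\overline U)-k(\cdot,\overline U,\partial\overline U)\big).
\]
The second term is at most $L|\partial V|$ in modulus. The third vanishes in case (b), and is at most $8L|\partial V|/\lambda$ in case (a). Both contribute at most $Ch^{1/2}\|DV\|_{\mathbb H_I}$ to \eqref{eq:key}. It remains to estimate $[e]_I$.

\emph{Step 2: divergence form.} Set
\[
\sa:=1+\int_0^1\sh(U_\theta)\,\ud\theta,\qquad\sd:=|D^2U|+|D^2\overline U| .
\]
We claim that $e=\dv B+c$ in the sense of distributions, with
\begin{equation}\label{eq:Bc}
|B|\le C\sa|V|,\qquad|c|\le C\sa\big(|DV|+\sd|V|\big).
\end{equation}

Let $Q_\theta:=\chi\,(\partial U_\theta)^{-1}$ on $O$, and $Q_\theta:=0$ elsewhere. This is a bounded Lipschitz function of $(\partial\overline U,\partial V)$. By Lemma \ref{lem:reg}(iv), $|Q_\theta|\le C$ and $|\partial Q_\theta|\le C\sd$. Moreover, $\partial Q_\theta=0$ almost everywhere outside $O$.

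Suppose first that $k$ is smooth in $(y,A)$ with bounded derivatives, and put $k_\theta:=k(\cdot,U_\theta,\partial\overline U)$. The chain rule gives $\partial k_\theta=D_yk\,\partial U_\theta+\varrho_\theta$. Here $\varrho_\theta$ comes from the last argument of $k$, so $|\varrho_\theta|\le L\sd$. Hence
\[
\chi\frac{\ud k_\theta}{\ud\theta}=\chi\,D_yk\,V=(\partial k_\theta-\varrho_\theta)Q_\theta V .
\]
Integrating over $\theta$, we find $e=\dv B+c$ with
\begin{equation}\label{eq:formula}
B=\int_0^1k_\theta\,Q_\theta V\,\ud\theta,\qquad c=-\int_0^1\big(k_\theta\dv(Q_\theta V)+\varrho_\theta Q_\theta V\big)\,\ud\theta .
\end{equation}
No derivative of $k$ in $y$ is left in these expressions.

Next let $k$ be bounded, and mollify it in $(y,A)$. Since $k$ is Lipschitz in $A$, for each $t$ there is a null set of $y$ outside which the mollifications converge to $k$ for all $A$. On $O$, the map $U_\theta(t,\cdot)$ is a $C^1$ submersion, so the preimage of a null set is null. Thus the approximations of $k_\theta$ converge boundedly almost everywhere on $O$. Outside $O$, the functions $\chi$, $Q_\theta$ and $\dv(Q_\theta V)$ vanish almost everywhere. The approximations of $\varrho_\theta$ are bounded by $L\sd$, so a subsequence converges weakly in $\mathbb L^2_{\rm loc}$, jointly in $(\theta,t,x)$. Hence $e=\dv B+c$ and \eqref{eq:formula} persist, for some $\varrho_\theta$ with $|\varrho_\theta|\le L\sd$.

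For general $k$, apply this to $k\mathbf 1_{\{\sh\le R\}}$ and let $R\to\infty$. We use dominated convergence for the terms containing $k_\theta$, and weak compactness for $\varrho_\theta$. This is allowed because $\sa$ and $\sd$ are locally square integrable. The bounds \eqref{eq:Bc} follow from \eqref{eq:formula}.

\emph{Step 3: estimating the three terms.} In both cases (a) and (b) we have $\|\sa\|_\gamma\le C$. For $t\in I$, the Markov property gives
\[
\E\Big[\int_t^{t_1}s^{-2\beta}\sa^2\,\ud s\,\Big|\,\mathcal F_t\Big]\le C\int_t^{t_1}(s-t)^{-2\beta-\gamma}\,\ud s\le Ch^{2\beta}.
\]
So both $\sa$ and $s^{-\beta}\sa$ have $\bmo_I$-norm at most $Ch^\beta$. Also $\|\sd\|_{\bmo_I}\le C$, by Lemma \ref{lem:reg}(iv). Lemma \ref{lem:bmo} and \eqref{eq:Bc} now yield
\begin{gather*}
\|B\|_{\mathbb H_I}\le Ch^\beta\|V\|_{\mathcal S_I},\\
\Big\|\int_I|c|\,\ud s\Big\|_{\mathbb L^2}\le Ch^\beta\big(\|DV\|_{\mathbb H_I}+\big\|\sd|V|\big\|_{\mathbb H_I}\big)\le Ch^\beta\|V\|_I,\\
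\Big\|\int_I\frac{|B||W'_s|}s\,\ud s\Big\|_{\mathbb L^2}\le Ch^\beta\big\|s^{\beta-1}|V||W'|\big\|_{\mathbb H_I}.
\end{gather*}
To bound the last norm, integrate by parts in $W'_s$:
\begin{align*}
\frac1s\E\big[|V|^2|W'_s|^2\big]&=m\,\E|V|^2+2\,\E[V\cdot\partial V\,W'_s]\\
&\le m\,\E|V|^2+\frac1{2s}\E\big[|V|^2|W_s'|^2\big]+2s\,\E|\partial V|^2 .
\end{align*}
It follows that
\[
\big\|s^{\beta-1}|V||W'|\big\|^2_{\mathbb H_I}\le\int_I\big(2ms^{2\beta-1}\E|V|^2+4s^{2\beta}\E|\partial V|^2\big)\,\ud s\le C\|V\|_I^2 .
\]
Lemma \ref{lem:rev} gives $[e]_I\le Ch^\beta\|V\|_I$, and the proof is complete.
\end{proof}

We shall apply Proposition \ref{prop:key} to vector-valued $k$, one component at a time. The factor $h^\beta$ is used through the following lemma.

\begin{lemma}\label{lem:absorb}
Let $v^1,\dots,v^N$ be regular maps with sources $e^1,\dots,e^N$. Suppose that there are $C_1,\varepsilon\ge0$ such that, for all $i$ and all intervals $I$ of length $h\le1$,
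\[
[e^i]_I\le C_1h^\beta\max_j\|v^j\|_I+\varepsilon .
\]
Then $\max_i\|v^i\|_{[0,T]}\le C\big(\varepsilon+\max_i\|v^i(T,X_T)\|_{\mathbb L^2}\big)$, where $C$ depends only on $C_1,\gamma,T$.
\end{lemma}

\begin{proof}
Put $A_t:=\int_{t_0}^te^i\,\ud s$. By Lemma \ref{lem:reg}(iii), $v^i(t,X_t)+A_t$ is a martingale on $I$ with integrand $Dv^i$. Doob's inequality and the It\^o isometry give
\[
\|v^i\|_I\le3\|v^i(t_1,X_{t_1})\|_{\mathbb L^2}+4[e^i]_I .
\]
The left side is finite, since $v^i$ is Lipschitz in space. If $4C_1h^\beta\le1/2$, it follows that
\[
\max_i\|v^i\|_I\le6\max_i\|v^i(t_1,X_{t_1})\|_{\mathbb L^2}+8\varepsilon .
\]
Cover $[0,T]$ by intervals of this length and iterate backward from $T$.
\end{proof}

\section{Well-posedness of mean-field and McKean--Vlasov BSDEs}\label{sec:wp}

\subsection{Framework}
Let $(X_0^i)_{i\ge1}$ be i.i.d.\ and square integrable in $\R^d$, and independent of the Brownian motions. They may be deterministic. We write $\bX:=(X^1,\dots,X^N)$, and $m_t$ for the law of $X^1_t$. The system \eqref{MF} is posed in the filtration of $\bX$, and \eqref{MV} in that of $X^i$. For constants $\kappa,\lambda>0$, consider the following conditions.

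\begin{enumerate}[label=\textbf{(MF\arabic*)}]
\item\label{A1} The kernel $K:[0,T]\times(\R^d)^2\times(\R^{d\times d})^2\to\R^d$ is Borel, and it is $\kappa$-Lipschitz in $(z,z')$.
\item\label{A2} We have $|K(t,y,y',z,z')|\le\sk(y-y')$ for a Borel function $\sk:\R^d\to[0,\infty)$, and one of the following holds.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item \emph{Singular case.} For some $\gamma\in[0,1)$, every ball $B_r$ of radius $r\le1$ satisfies $\int_{B_r}\sk^2\,\ud y\le\kappa^2r^{d-2\gamma}$.
\item \emph{Bounded case.} $\sk\equiv\kappa$. In this case we set $\gamma=0$.
\end{enumerate}
\item\label{A3} We have $\xi^{i,N}=g^{i,N}(\bX_T)$. The functions $g^{i,N}:(\R^d)^N\to\R^d$ and $g:\R^d\to\R^d$ are Lipschitz, with $|Dg^{i,N}|\le\kappa$ and $|Dg|\le\kappa$.
\item\label{A4} For all $x,x'\in\R^d$, $(g(x)-g(x'))\cdot(x-x')\ge\lambda|x-x'|^2$.
\end{enumerate}

By H\"older's inequality, \ref{A2}(i) holds for $\sk\in\mathbb L^q+\mathbb L^\infty$ with $q>d$ and $q\ge2$, with $\gamma=d/q$. It also holds for $\sk(y)=|y|^{-\alpha}$ with $\alpha<\min\{1,d/2\}$, with $\gamma=\alpha$.

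For a family $u=(u^i)_{i\in\mathscr N}$ of regular maps from $[0,T]\times(\R^d)^N$ to $\R^d$, and for $i\ne j$, put
\[
K^{ij}[u]:=K(\cdot,u^i,u^j,D_iu^i,D_ju^j),\qquad J^{ij}[u]:=\begin{pmatrix}D_iu^i&D_ju^i\\D_iu^j&D_ju^j\end{pmatrix}.
\]
A map $\bar u$ on $[0,T]\times\R^d$ is identified with the family $\bar u^i(t,\bx):=\bar u(t,x^i)$.

\begin{definition}\label{def:sol}
\begin{enumerate}
\item A \emph{Markovian solution of \eqref{MF}} is a family of regular maps $u^i$ with terminal functions $g^{i,N}$ and sources $\frac1{N-1}\sum_{j\ne i}K^{ij}[u]$.
\item In the bounded case, a \emph{relaxed solution of \eqref{MF}} is defined in the same way, with $K^{ij}[u]$ replaced by a Borel function $H^{ij}$. We require that $|H^{ij}|\le\kappa$, and that $H^{ij}=K^{ij}[u]$ almost everywhere on $\{\det J^{ij}[u]\neq0\}$.
\item A \emph{Markovian solution of \eqref{MV}} is a regular map $\bar u$ on $[0,T]\times\R^d$ with terminal function $g$ and source $\overline F(t,x):=\int K^{12}[\bar u](t,x,x')\,m_t(\ud x')$. It is \emph{$\lambda'$-non-degenerate} if $|D\bar u(t,x)q|\ge\lambda'|q|$ for all $t<T$ and $x,q\in\R^d$. It is \emph{non-degenerate} if this holds for some $\lambda'>0$.
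\end{enumerate}
\end{definition}

By Lemma \ref{lem:reg}(iii), Markovian solutions give solutions of \eqref{MF} and \eqref{MV} in the usual sense, through
\begin{equation}\label{eq:YZ}
Y^{i,N}_t=u^i(t,\bX_t),\quad Z^{ij,N}_t=D_ju^i(t,\bX_t),\quad Y^i_t=\bar u(t,X^i_t),\quad Z^i_t=D\bar u(t,X^i_t).
\end{equation}
Conversely, let $K$ be bounded. Then every square-integrable solution for which $(Y,Z)$ is a Borel function of time and the current state has this form, since its source is a bounded Borel function.

\subsection{Statements of the well-posedness theorems}

\begin{theorem}[Singular kernels]\label{thm:wp-sing}
Assume \ref{A1}, \ref{A2}\textup{(i)}, \ref{A3} and \ref{A4}, with $g^{i,N}(\bx)=g(x^i)$. There exists $T_0=T_0(d,\gamma,\kappa,\lambda)\in(0,1]$ such that the following hold for $T\le T_0$.
\begin{enumerate}
\item For every $N\ge2$, the system \eqref{MF} has exactly one Markovian solution.
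\item The equation \eqref{MV} has exactly one Markovian solution, and this solution is $\lambda/2$-non-degenerate.
\end{enumerate}
\end{theorem}

Bounded kernels satisfy \ref{A2}(i), after enlarging $\kappa$, so this theorem covers them too. For these kernels we can also treat long horizons.

\begin{theorem}[Bounded kernels]\label{thm:wp-bdd}
Assume \ref{A1}, \ref{A2}\textup{(ii)} and \ref{A3}, and let $T>0$ be arbitrary.
\begin{enumerate}
\item For every $N\ge2$, the system \eqref{MF} has a relaxed solution.
\item If \eqref{MV} has a non-degenerate Markovian solution, then it has no other Markovian solution.
\item Under \ref{A4}, such a solution exists in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $2\kappa\sqrt T<\lambda$;
\item $K$ does not depend on $(y,z)$;
\item $d=1$, and $y\mapsto K(t,y,y',z,z')+\kappa y$ is non-decreasing.
\end{enumerate}
\end{enumerate}
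\end{theorem}

Cases (b) and (c) restrict neither the horizon nor the dependence on $y'$. They contain the kernels $-\mathbf 1_{\{y'<0\}}$ and $\sgn(y-y')$, respectively.

\subsection{Proofs of the well-posedness theorems}

In the singular case, the first task is to keep all pairs non-degenerate. Say that a family $u$ of regular maps is \emph{tame at time $s$} if
\[
\sup_\bx\big|D\big(u^i(s,\bx)-P_{T-s}g(x^i)\big)\big|\le\frac\lambda{32}\qquad\text{for all }i .
\]
It is \emph{tame} if this holds for all $s<T$. Convex combinations of tame families are tame.

\begin{lemma}\label{lem:tame}
Under the assumptions of Theorem \ref{thm:wp-sing}, there exist $L_0$ and $T_0\in(0,1]$, depending only on $d,\gamma,\kappa,\lambda$, with the following properties.
\begin{enumerate}
\item If $u$ is tame at time $s$, then for $i\ne j$ and $0<\tau\le1$,
\begin{equation}\label{eq:morrey}
P^{(i)}_\tau\big[\sk^2(u^i-u^j)(s,\cdot)\big]\le L_0^2\,\tau^{-\gamma},
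\end{equation}
where $P^{(i)}$ is the heat semigroup in the variable $x^i$ alone. The same bound holds for the full semigroup.
\item If $T\le T_0$, every Markovian solution of \eqref{MF} or \eqref{MV} is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Freeze all variables except $x^i$, and let $\Psi(x^i):=(u^i-u^j)(s,\bx)$. The function $P_{T-s}g$ inherits \ref{A3} and \ref{A4}. Hence $\Psi$ is strongly monotone with constant $\lambda/2$, and Lipschitz with constant $\kappa+\lambda$. Let $Q$ be a cube of side $\sqrt\tau$. Its image is covered by a bounded number of balls of radius $\sqrt\tau$, so
\[
\int_Q\sk^2(\Psi)\,\ud x^i\le(2/\lambda)^d\int_{\Psi(Q)}\sk^2\,\ud y\le C\tau^{d/2-\gamma}.
\]
Summing over a tiling of $\R^d$ against the heat kernel gives \eqref{eq:morrey}. The bound for the full semigroup follows by averaging over the other variables.

(ii) Choose $T_0\le1$ such that $\frac{2L_0}{1-\gamma}T_0^{(1-\gamma)/2}\le\lambda/64$. For a Markovian solution, write $u^i=P_{T-t}g(x^i)+w^i$ and $\phi(t):=\max_i\sup_\bx|Dw^i(t,\bx)|$. By Lemma \ref{lem:reg}(ii), $\phi$ is continuous, and $\phi(T)=0$.

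Suppose that $\phi\le\lambda/32$ on $[t,T]$. By (i) and Jensen's inequality, each source $F$ satisfies $P_\tau|F_s|^2\le L_0^2\tau^{-\gamma}$ for $s\in[t,T)$. For \eqref{MV}, this uses \eqref{eq:morrey} with $x'$ frozen. Lemma \ref{lem:reg}(i) then gives $\phi(t)\le\lambda/64$. Thus $\phi$ never reaches $\lambda/32$.
\end{proof}

We next specialize Proposition \ref{prop:key} to a pair of particles. It is applied with $n=Nd$, with the $m=2d$ coordinates $(x^i,x^j)$, and with
\[
U=(u^i,u^j),\qquad k\big(t,(y,y'),A\big)=K(t,y,y',A_{11},A_{22}),\qquad\sh(y,y')=\sk(y-y'),
\]
where $A_{11}$ and $A_{22}$ are the diagonal blocks of $A$.

\begin{lemma}\label{lem:pair}
Let $u$ and $\tilde u$ be two families in one of the following situations.
\begin{enumerate}[label=(\alph*)]
\item The kernel is bounded, all the maps are $\kappa$-regular, and $|J^{ij}[\tilde u]q|\ge\lambda'|q|$ for all $q$. The function $H^{ij}$ is as in Definition \ref{def:sol}\textup{(ii)}.
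\item The assumptions of Theorem \ref{thm:wp-sing} hold with $T\le T_0$. Each of $u$ and $\tilde u$ is a Markovian solution of \eqref{MF} or of \eqref{MV}, and $H^{ij}=K^{ij}[u]$.
\end{enumerate}
Then, for every interval $I$ of length $h\le1$,
\begin{equation}\label{eq:pair}
\big[H^{ij}-K^{ij}[\tilde u]\big]_I\le Ch^\beta\big(\|u^i-\tilde u^i\|_I+\|u^j-\tilde u^j\|_I\big).
\end{equation}
The constant depends only on $d,T,\kappa,\lambda'$ in case \textup{(a)}, and only on $d,T,\gamma,\kappa,\lambda$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
Case (a) is Proposition \ref{prop:key}(a). In case (b), both families are tame by Lemma \ref{lem:tame}, and all the maps are $\max\{\kappa,L_0\}$-regular. Tameness gives
\[
|J^{ij}[\tilde u]q|\ge\frac\lambda2|q|,\qquad\big|J^{ij}[u]-J^{ij}[\tilde u]\big|\le\frac\lambda8 .
\]
Every convex combination of $u$ and $\tilde u$ satisfies \eqref{eq:morrey}. Hence Proposition \ref{prop:key}(b) applies, with $\lambda/2$ in place of $\lambda$.
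\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp-sing}]
\emph{Existence.} Let $u_\ell$ and $\bar u_\ell$ be the solutions for the regularized kernels $K_\ell$ of the appendix. These kernels satisfy \ref{A1} and \ref{A2}(i) with the same constants, so $u_\ell$ and $\bar u_\ell$ are tame. Lemma \ref{lem:approx} provides limits $u$ and $\bar u$, which are tame as well. In particular, $J^{ij}[u]$ is invertible everywhere and $\bar u$ is $\lambda/2$-non-degenerate. By the same lemma, both limits are Markovian solutions.

\emph{Uniqueness for \eqref{MF}.} Let $u$ and $\tilde u$ be Markovian solutions. The source of $v^i:=u^i-\tilde u^i$ is the average over $j\ne i$ of $K^{ij}[u]-K^{ij}[\tilde u]$. By \eqref{eq:pair}, Lemma \ref{lem:absorb} applies with $\varepsilon=0$ and zero terminal values. Hence $v^i(t,\bX_t)=0$ almost surely. Since $v^i$ is continuous and $\bX_t$ has a positive density for $t>0$, we get $v^i=0$.

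\emph{Uniqueness for \eqref{MV}.} Let $\bar u$ and $\tilde u$ be Markovian solutions, and let $e$ be the source of $v:=\bar u-\tilde u$. Then
\[
\int_{t_0}^te(s,X^1_s)\,\ud s=\E\Big[\int_{t_0}^t\big(K^{12}[\bar u]-K^{12}[\tilde u]\big)(s,X^1_s,X^2_s)\,\ud s\,\Big|\,X^1\Big].
\]
Jensen's inequality and \eqref{eq:pair}, with $N=2$, give $[e]_I\le Ch^\beta\|v\|_I$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp-bdd}]
Part (i) is Lemma \ref{lem:approx}(i). For (ii), repeat the last step of the previous proof. Take for $\tilde u$ the non-degenerate solution, and use Lemma \ref{lem:pair}(a).

For (iii), by Lemma \ref{lem:approx}(ii) it suffices to show that the maps $\bar u_\ell$ are non-degenerate uniformly in $\ell$. In case (a), Lemma \ref{lem:reg}(i) gives $|D\bar u_\ell-DP_{T-t}g|\le2\kappa\sqrt T<\lambda$. In case (b) the source does not depend on $x$, so $D\bar u_\ell=DP_{T-t}g$.

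In case (c), the monotonicity condition is preserved by mollification. Once the law is frozen, $\bar u_\ell$ solves a scalar BSDE with a Lipschitz generator $f_\ell(t,y,z)$, and $y\mapsto f_\ell+\kappa y$ is non-decreasing. Fix $(t,x)$ and $a>0$. The process
\[
\bar u_\ell(s,x+a+W_{s-t})-\bar u_\ell(s,x+W_{s-t}),\qquad s\in[t,T],
\]
solves a homogeneous linear BSDE with bounded coefficients. Its coefficient in $y$ is at least $-\kappa$, and its terminal value is at least $\lambda a$. The explicit formula for linear BSDEs gives $D\bar u_\ell\ge\lambda\mathrm e^{-\kappa T}$.
\end{proof}

\begin{remark}\label{rem:adapted}
In the setting of Theorem \ref{thm:wp-sing}, suppose also that
\[
|K(t,y,y',z,z')-K(t,\tilde y,\tilde y',z,z')|\le\sk^2(y-y')\big(|y-\tilde y|+|y'-\tilde y'|\big)\quad\text{whenever }y\ne y' .
\]
This holds for the discontinuous kernel $(y-y')/|y-y'|$ when $d\ge2$, with $\sk(y)=1+2|y|^{-1/2}$. Then the Markovian solution of \eqref{MF} is its only square-integrable adapted solution. Indeed, apply the displayed inequality with $(y,y')=(u^i,u^j)$ and with $(\tilde y,\tilde y')$ the values of another solution. By \eqref{eq:morrey}, $\|\sk(u^i-u^j)\|_{\bmo_I}\le Ch^{2\beta}$. Lemma \ref{lem:bmo} then gives the analogue of \eqref{eq:pair}, and the proof of Lemma \ref{lem:absorb} applies without change.
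\end{remark}

\section{Backward propagation of chaos}\label{sec:pc}

\subsection{Statements of the propagation of chaos theorems}
With the notation of \eqref{eq:YZ}, define
\[
\mathcal D_N:=\max_{i\in\mathscr N}\E\bigg[\sup_{t\le T}|Y^{i,N}_t-Y^i_t|^2+\int_0^T\Big(|Z^{ii,N}_t-Z^i_t|^2+\sum_{j\neq i}|Z^{ij,N}_t|^2\Big)\ud t\bigg].
\]

\begin{theorem}[Singular kernels]\label{thm:pc-sing}
Under the assumptions of Theorem \ref{thm:wp-sing}, let $T\le T_0$. Then the Markovian solutions of \eqref{MF} and \eqref{MV} satisfy
\[
\mathcal D_N\le\frac CN\qquad\text{for all }N\ge2,
\]
where $C$ depends only on $d,T,\gamma,\kappa,\lambda$.
\end{theorem}

\begin{theorem}[Bounded kernels]\label{thm:pc-bdd}
Assume \ref{A1}, \ref{A2}\textup{(ii)} and \ref{A3}, and let $T>0$ be arbitrary. Suppose that \eqref{MV} has a $\lambda'$-non-degenerate Markovian solution. Then every relaxed solution of \eqref{MF}, and in particular every Markovian solution, satisfies
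\[
\mathcal D_N\le C\Big(\frac1N+\max_{i\in\mathscr N}\E\big|\xi^{i,N}-g(X^i_T)\big|^2\Big),
\]
where $C$ depends only on $d,T,\kappa,\lambda'$.
\end{theorem}

As in \cite{PST}, neither the terminal values nor the solutions need be exchangeable in the second theorem.

\subsection{Proof of the propagation of chaos theorems}

\begin{proof}[Proof of Theorems \ref{thm:pc-sing} and \ref{thm:pc-bdd}]
Let $u$ be the solution of \eqref{MF} and $\bar u$ that of \eqref{MV}. In the singular case, put $H^{ij}:=K^{ij}[u]$. The map $v^i:=u^i-\bar u^i$ is regular. Its terminal value is $\xi^{i,N}-g(X^i_T)$, and its source is
\[
e^i=\frac1{N-1}\sum_{j\ne i}\big(H^{ij}-K^{ij}[\bar u]\big)+r^i,\qquad r^i:=\frac1{N-1}\sum_{j\neq i}K^{ij}[\bar u]-\overline F(t,x^i).
\]

\emph{Step 1: the sampling error.} Given $X^i_t$, the variables $K^{ij}[\bar u](t,\bX_t)$, $j\ne i$, are i.i.d.\ with mean $\overline F(t,X^i_t)$. Therefore
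\[
\E|r^i(t,\bX_t)|^2\le\frac1{N-1}\E\big[\sk^2(Y^1_t-Y^2_t)\big]\le\frac CN\,t^{-\gamma}.
\]
The last inequality is immediate in the bounded case. In the singular case it follows from \eqref{eq:morrey}, after conditioning on the initial positions. Minkowski's inequality gives $[r^i]_I\le CN^{-1/2}$ for every $I$.

\emph{Step 2: the interaction.} The matrix $J^{ij}[\bar u]$ is block diagonal, with blocks $D\bar u(t,x^i)$ and $D\bar u(t,x^j)$. So Lemma \ref{lem:pair} applies with $\tilde u=\bar u$: case (b) for Theorem \ref{thm:pc-sing}, and case (a) for Theorem \ref{thm:pc-bdd}. Averaging \eqref{eq:pair} over $j$ and adding Step 1, we get
\[
[e^i]_I\le Ch^\beta\max_j\|v^j\|_I+CN^{-1/2},
\]
with $C$ independent of $N$.

\emph{Step 3: conclusion.} Lemma \ref{lem:absorb} yields
\begin{equation}\label{eq:final}
\max_i\|v^i\|_{[0,T]}\le C\varepsilon_N,\qquad\varepsilon_N:=N^{-1/2}+\max_i\big\|\xi^{i,N}-g(X^i_T)\big\|_{\mathbb L^2}.
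\end{equation}
Since $|Dv^i|^2=|Z^{ii,N}-Z^i|^2+\sum_{j\ne i}|Z^{ij,N}|^2$, both theorems follow.
\end{proof}

\begin{remark}
A relaxed solution departs from \eqref{MF} only where $J^{ij}[u]$ is singular. There we have $|Dv^i|+|Dv^j|\ge\lambda'$. By \eqref{eq:final}, the expected time that a given pair spends in this set is $O(\varepsilon_N^2)$.

If $K$ is also Lipschitz in $(y,y')$, then \eqref{MF} has a unique square-integrable solution, and this solution is Markovian. In that case, Theorem \ref{thm:pc-bdd} says that the constant in the classical estimate can be chosen independently of the Lipschitz constant in $(y,y')$, for given $\lambda'$.
\end{remark}

\subsection{An immediate corollary}
Proposition \ref{prop:key} applies to any bounded Borel observable. It therefore gives chaos in total variation as well.

\begin{corollary}
In the setting of Theorem \ref{thm:pc-sing} or Theorem \ref{thm:pc-bdd}, for each $p\in\mathbb N$ there is a constant $C_p$ such that, for all $N\ge\max\{p,2\}$,
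\[
\int_0^T\big\|\mathcal L(Y^{1,N}_t,\dots,Y^{p,N}_t)-\mathcal L(Y^1_t)^{\otimes p}\big\|_{\rm TV}\,\ud t\le C_p\,\varepsilon_N .
\]
\end{corollary}

\begin{proof}
Put $U:=(u^1,\dots,u^p)$ and $\overline U:=(\bar u^1,\dots,\bar u^p)$. By the Hahn decomposition on $[0,T]\times\R^{pd}$, there is a Borel function $k(t,y)$ with $|k|\le1$ for which the left side equals $\E\int_0^T\big(k(t,U)-k(t,\overline U)\big)\,\ud t$. Apply Proposition \ref{prop:key}(a), in the coordinates $x^1,\dots,x^p$, on $\lceil T\rceil$ intervals that cover $[0,T]$. Then use \eqref{eq:final}.
\end{proof}

\subsection{Sharpness}
In the following examples $d=1$, $X^i_0=0$ and $\xi^{i,N}=g(X^i_T)$.

\begin{example}[The rate is optimal]
Let $g(x)=x$ and $K=\sin y'$. Then $Y^i=W^i$. The error $\Delta^i:=Y^{i,N}-W^i$ satisfies
\[
\Delta^i_t=\E\Big[\int_t^T\frac1{N-1}\sum_{j\ne i}\sin(W^j_s+\Delta^j_s)\,\ud s\,\Big|\,\mathcal F_t\Big].
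\]
Deleting $\Delta^j_s$ changes the right side by at most $T\mathcal D_N^{1/2}$ in $\mathbb L^2$. What remains is
\[
2\big(1-\mathrm e^{-(T-t)/2}\big)\frac1{N-1}\sum_{j\ne i}\sin W^j_t .
\]
At $t=T/2$ its $\mathbb L^2$-norm is $c(N-1)^{-1/2}$, with $c>0$. Hence $\mathcal D_N\ge c^2(1+T)^{-2}(N-1)^{-1}$.
\end{example}

\begin{example}[Some non-degeneracy is necessary]\label{ex:degenerate}
Let $g=0$, and let $K$ depend on $y'$ only. The generator of \eqref{MV} is then deterministic, so $Y$ is deterministic and $Y_t=\int_t^TK(Y_s)\,\ud s$. For $K=\sgn y'$, the functions $0$ and $\pm(T-t)$ are three solutions. For $K=\mathbf 1_{\{y'\le0\}}-\mathbf 1_{\{y'>0\}}$ there is no solution. Indeed, $Y^2$ would be non-decreasing, which forces $Y=0$, whereas $K(0)=1$. By Theorem \ref{thm:wp-bdd}, both equations have exactly one Markovian solution as soon as $g(x)=\lambda x$, however small $\lambda>0$ is.
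\end{example}

\begin{example}[Non-degeneracy can be lost in finite time]
Let $g(x)=x$ and $K=-\sgn(y-y')$, so that $\kappa=\lambda=1$. A non-degenerate solution $\bar u$ is increasing in $x$, because $D\bar u$ is continuous and close to $1$ near time $T$. Its source is therefore $1-2\Phi(x/\sqrt s)$, where $\Phi$ is the standard normal distribution function. Formula \eqref{eq:mild} gives
\[
D\bar u(0,0)=1-2\int_0^T(4\pi s)^{-1/2}\,\ud s=1-2\sqrt{T/\pi}.
\]
So there is no non-degenerate solution when $T\ge\pi/4$. Thus the condition $2\kappa\sqrt T<\lambda$ in Theorem \ref{thm:wp-bdd} is sharp up to a factor of at most $\sqrt\pi$.
\end{example}

\appendix
\section{Auxiliary results}

Let $\rho_\ell$ be a symmetric mollifier on $\R^d$ of scale $1/\ell$. For $\ell\ge\kappa$, let $K_\ell$ be the convolution of $K\mathbf 1_{\{\sk(y-y')\le\ell\}}$ with $\rho_\ell\otimes\rho_\ell$ in $(y,y')$. The kernel $K_\ell$ is bounded, and Lipschitz in $(y,y',z,z')$. It satisfies \ref{A1}. It satisfies \ref{A2} with $\sk*\rho_\ell*\rho_\ell$ in place of $\sk$ and with the same constants, by Jensen's inequality. For fixed $(t,z,z')$, we have $K_\ell\to K$ in $\mathbb L^1_{\rm loc}(\R^{2d})$.

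With the kernel $K_\ell$, the equations \eqref{MF} and \eqref{MV} have Markovian solutions $u_\ell$ and $\bar u_\ell$. To see this, regard \eqref{eq:mild} as a fixed point equation for $w$, in the space of bounded continuous functions with bounded continuous gradient. By Lemma \ref{lem:reg}(i), the associated map is a contraction for the norm $\sup\mathrm e^{-a(T-t)}(|w|+|Dw|)$ when $a$ is large.

\begin{lemma}\label{lem:approx}
Assume either the hypotheses of Theorem \ref{thm:wp-sing} with $T\le T_0$, or those of Theorem \ref{thm:wp-bdd}. Convergence below is that of the maps and their gradients, locally uniformly for $t<T$.
\begin{enumerate}
\item A subsequence of $(u_\ell)$ converges to a family $u$ of regular maps with terminal functions $g^{i,N}$ and sources $\frac1{N-1}\sum_{j\ne i}H^{ij}$. Here $H^{ij}=K^{ij}[u]$ almost everywhere on $\{\det J^{ij}[u]\neq0\}$, and $|H^{ij}|\le\kappa$ in the bounded case.
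\item If all the $\bar u_\ell$ are $\lambda'$-non-degenerate, then a subsequence converges to a $\lambda'$-non-degenerate Markovian solution of \eqref{MV}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norms $\|K_\ell^{ij}[u_\ell]\|_\gamma$ are bounded uniformly in $\ell$. This is clear in the bounded case, and follows from Lemma \ref{lem:tame} in the singular case. By Lemma \ref{lem:reg}(ii) and the Arzel\`a--Ascoli theorem, along a subsequence $u_\ell\to u$ and $K^{ij}_\ell[u_\ell]\to H^{ij}$ weakly in $\mathbb L^2_{\rm loc}$. The bounds pass to $H^{ij}$ by lower semicontinuity.

Formula \eqref{eq:mild} also passes to the limit. The contributions of times near $t$ and of distant points are uniformly small, by the Cauchy--Schwarz inequality. On the remaining region the heat kernel is a bounded test function.

To identify $H^{ij}$, take a point with $t<T$ at which $J^{ij}[u]$ is invertible. On a small box $Q$ around it, and for large $\ell$, the matrices $J^{ij}[u_\ell]$ and $J^{ij}[u]$ are close to one invertible matrix. With the other variables frozen, the map $(x^i,x^j)\mapsto(u^i_\ell,u^j_\ell)$ is then injective on the section of $Q$, and its Jacobian determinant is bounded away from zero. Hence there is a bounded set $S\subset\R^{2d}$ such that, for Borel $\phi\ge0$,
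\[
\int_Q\phi(t,u^i_\ell,u^j_\ell)\,\ud t\,\ud\bx\le C\int_{[0,T]\times S}\phi .
\]
The same holds with $u$ in place of $u_\ell$.

Let $\phi_\ell(t,y,y')$ be the supremum of $|K_\ell-K|$ over a ball in $(z,z')$ that contains all the relevant gradients. By \ref{A1}, this ball can be replaced by a finite net with a uniformly small error. Hence $\phi_\ell\to0$ in $\mathbb L^1([0,T]\times S)$. For fixed $\ell'$,
\[
\int_Q\big|K^{ij}_\ell[u_\ell]-K^{ij}[u]\big|\le C\|\phi_\ell\|_{\mathbb L^1}+2C\|\phi_{\ell'}\|_{\mathbb L^1}+\int_Q\big|K^{ij}_{\ell'}[u_\ell]-K^{ij}_{\ell'}[u]\big| .
\]
The last term tends to zero as $\ell\to\infty$, because $K_{\ell'}$ is Lipschitz. Letting $\ell'\to\infty$ shows that $H^{ij}=K^{ij}[u]$ almost everywhere on $Q$.

(ii) As in (i), a subsequence of $(\bar u_\ell)$ converges to some $\bar u$, which is $\lambda'$-non-degenerate. Apply the identification argument with $N=2$. Since $J^{12}[\bar u]$ is invertible everywhere, $K^{12}_\ell[\bar u_\ell]\to K^{12}[\bar u]$ in $\mathbb L^1_{\rm loc}((0,T)\times\R^{2d})$.

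The integral of $|K_\ell^{12}[\bar u_\ell]|^2$ over a unit ball in $x$ is bounded uniformly in $(\ell,t,x')$, by boundedness or by \eqref{eq:morrey}. The measures $m_t$ are tight, and their densities are uniformly bounded for $t$ away from $0$. Hence the sources of $\bar u_\ell$ converge in $\mathbb L^1_{\rm loc}((0,T)\times\R^d)$ to $\int K^{12}[\bar u]\,m_t(\ud x')$. Formula \eqref{eq:mild} passes to the limit as in (i).
\end{proof}

\end{document}
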